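\documentclass[a4paper,11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Adaptive confidence sets exist\\ at almost every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A confidence band cannot both adapt to the smoothness of an unknown function and cover every function in a scale of H\"older classes. The usual response is to exclude some functions, by assuming self-similarity. We show that, with no function excluded, the failure of coverage can be confined to a sparse set of sample sizes, depending on the function, and we determine how sparse.

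In the white noise model, given a bound on the H\"older norm, we construct a band of minimax width whose error probabilities, weighted by $1/(n\log n)$, have a bounded sum. Over functions of smoothness $s$, the optimal bound is exactly $\log(a(\smax)/a(s))$, where $a(s)=s/(2s+1)$ and $\smax$ is the largest smoothness adapted to. With no bound on the norm, the sum must diverge for some function, but can be made to do so arbitrarily slowly. The optimal logarithmic density of sample sizes with coverage is then $a(s)/a(\smax)$.

The phenomenon is general. In any i.i.d.\ model, and any separable metric, we turn any estimator converging at an unknown polynomial rate into a confidence ball which contracts at the same rate, and covers the truth at almost every sample size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the task of reporting how far an estimator is from its target. We will study it in two settings:
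\begin{enumerate}
\item white noise, in which the target is a function $f$ on $[0,1]$, the loss is the supremum norm, and the data are
\[dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\]
with $W$ a Brownian motion; and
\item general i.i.d.\ sampling, in which $X_1,\dots,X_n$ have an unknown law $P$, and the target $\theta(P)$ lies in a separable metric space.
\end{enumerate}
The second setting includes density estimation and random-design regression. We begin with the first, where we can compute exact constants.

Over the H\"older ball $C^s(M)$, the minimax rate of estimation is
\[r_n(s)\coloneqq(\log n/n)^{a(s)},\qquad a(s)\coloneqq s/(2s+1),\]
and it can be attained without knowing $s$ or $M$ \citep{lepskii,djkp}. A \emph{confidence band} is a set
\[C_n\coloneqq\{h\in C([0,1]):\norm{h-\hat f_n}_\infty\le R_n\},\]
whose centre $\hat f_n$ and radius $R_n\in[0,\infty]$ are computed from the data. It is \emph{adaptive} if $R_n=O_p(r_n(s))$ uniformly over each class $C^s(M)$ under consideration. It is \emph{honest} if $\limsup_n\sup_f\P_f(f\notin C_n)\le\gamma$, for a given level $\gamma$.

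These two requirements conflict \citep{low}. Over a continuous range of $s$, \citet{bull} proved that an adaptive band cannot even satisfy $\limsup_n\P_f(f\notin C_n)\le\gamma<\frac12$ for each fixed $f$, whether or not $M$ is known. In $L^2$, honest adaptation is limited to a window $[s,2s]$ \citep{rv}, and for unknown $M$ the same limit applies to coverage at each fixed $f$ \citep{bn}. Such results are commonly read as saying that the accuracy of an adaptive estimator cannot be learned from the data.

There have been two main responses. One is to remove functions from the model. Following \citet{pt}, \citet{gn} assumed that $f$ is self-similar, so that its behaviour at fine scales can be predicted from coarse ones. \citet{bull} weakened this condition, and obtained honest bands of minimax width for unknown $s$ and $M$. Related conditions underlie the results of \citet{cck}, \citet{svv}, \citet{ns} and \citet{pr}. They must be taken on trust, and \citet{armstrong} showed that the constant in the self-similarity condition cannot be adapted to. \citet{hn} instead remove sets depending on $n$, an approach continued by \citet{bn} and, recently, \citet{al}. For finitely many H\"older classes of known radius, every function is then eventually retained; by Bull's theorem, this cannot happen for a continuum.

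The other response is to ask for less than coverage of $f$. \citet{gw} cover a simpler surrogate function. \citet{clm} cover $f$ at most points, and adapt over a window $[s,2s]$.

We will keep every function, and cover $f$ itself at every point. The negative results show that an adaptive band must then fail, for some $f$, at infinitely many sample sizes. They leave open whether it must fail at most sample sizes, or only at a few. We answer this question.

Throughout, sample sizes satisfy $n\ge3$. We measure a set $E$ of them by
\[\mu(E)\coloneqq\sum_{n\in E}\frac1{n\log n},\qquad
\ell_N(E)\coloneqq\frac1{\log N}\sum_{n\in E,\,n\le N}\frac1n.\]
The measure $\mu$ is infinite, with $\mu([3,N])\sim\log\log N$. We say a property holds at \emph{almost every} sample size if the set $E$ where it fails has $\mu(E\cap[3,N])=o(\log\log N)$. If $\mu(E)$ is finite, then by Kronecker's lemma $E$ also has logarithmic density zero, $\ell_N(E)\to0$. Our results are as follows.
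\begin{enumerate}
\item If $M\ge1$ is known, then for $0<s\le\smax$,
\begin{equation}
\label{eq:budget}
\inf_{(C_n)}\ \sup_{f\in C^s(M)}\ \sum_{n}\frac{\P_f(f\notin C_n)}{n\log n}=\log\frac{a(\smax)}{a(s)},
\end{equation}
the infimum being over bands adaptive to all $C^\sigma(M)$, $0<\sigma\le\smax$. The same bands approach the infimum for every $s$.
\item If $M$ is unknown, an adaptive band can still cover every H\"older function at almost every sample size. The optimal lower logarithmic density of the sample sizes with coverage is $a(s)/a(\smax)$.
\item In every i.i.d.\ model, the polynomial rates attained by an estimator are also attained by a confidence ball around it, valid at almost every sample size. This includes logarithmic factors, and requires no knowledge of the rates.
\end{enumerate}
Thus, outside a sparse set of sample sizes, adaptive inference is possible whenever adaptive estimation is. For comparison, subsampling with an estimated rate \citep{bpr} requires a limit law, and the method of \citet{hulc} requires control of the median bias. We assume neither.

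The idea is to extrapolate using the worst rate of convergence seen at any smaller sample size. This goes wrong only when that worst rate is about to deteriorate, and it can deteriorate only by a limited amount in total. To make the argument quantitative we use a discrete form of the rising sun lemma \citep{riesz}, much as in the lemma of \citet{pliss}, and in Borel's growth lemma in function theory. Coverage on average over time is also studied in online prediction \citep{gc}; there the target is revealed after each step, whereas here it is never seen.

Our results do not guarantee coverage at a prescribed $n$, which would contradict \citet{low}. The exceptional set depends on the truth, and we cannot tell whether the sample size at hand belongs to it. What we control, uniformly over the model, is the size of this set.

Section~\ref{sec:regular} introduces regular scales, which take the place of self-similarity, and Section~\ref{sec:main} contains the main theorems. Proofs are in Appendices~\ref{app:regular}--\ref{app:negative}.

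\section{Regular scales}
\label{sec:regular}

We first fix notation. Given $\smax>0$, take an orthonormal basis of $L^2([0,1])$ consisting of the boundary-corrected wavelets of \citet{cdv}, of regularity greater than $\smax$. We write its elements as $\psi_{j,k}$, for $j\ge j_0\ge1$ and $0\le k<2^j$, with level $j_0$ holding the scaling functions. We need two standard properties. There is a constant $\tau$ with
\begin{equation}
\label{eq:tau}
\sum_k\abs{\psi_{j,k}(x)}\le\tau2^{j/2}\qquad\text{for all }x\text{ and }j.
\end{equation}
Also, at each large level $j$, a fixed positive fraction of the $\psi_{j,k}$ can be chosen to have the form $2^{j/2}\psi(2^j\cdot-k)$, with disjoint supports.

Let $b_j\coloneqq\max_k\abs{\langle f,\psi_{j,k}\rangle}$. As usual, $C^s(M)$ is the set of $f$ with $b_{j_0}\le M$, and $b_j\le M2^{-j(s+1/2)}$ for $j>j_0$. In the sense of \citet{bull}, such an $f$ is \emph{self-similar} if, for some $\varepsilon>0$ and $\rho\in\N$,
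\begin{equation}
\label{eq:selfsim}
\max_{j\le l\le\rho j}2^{l(s+1/2)}b_l\ge\varepsilon M\qquad\text{for all large }j.
\end{equation}
This condition makes extrapolation safe at every large scale. We will instead ask whether it is safe at one given scale.

We index sample sizes by an integer \emph{scale} $t\ge t_0\ge1$, with $n$ roughly $2^t$. A \emph{profile} is any sequence $e_t\in(0,\infty]$, $t\ge t_0$, with $e_{t_0}$ finite. In our applications, $2^{-e_t}$ measures the correction made to an estimator at scale $t$. The error at scale $t$ is then at most a multiple of $\sum_{u\ge t}2^{-e_u}$, while the data inform us only about $e_u$ for $u\le t$.

A \emph{gauge} is a non-decreasing sequence $g_t\ge1$ with $t\log(g_{t+1}/g_t)\to0$. Given a gauge, the \emph{envelope} of a profile is
\begin{equation}
\label{eq:envelope}
w_t\coloneqq\min_{t_0\le u\le t}\ e_u\,\frac{tg_t}{ug_u}.
\end{equation}
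Note that $w_t\le e_t$, that $w_t/(tg_t)$ is non-increasing, and that $w_t$ is a non-decreasing function of $e_{t_0},\dots,e_t$. When $g\equiv1$, the envelope uses the worst exponent $e_u/u$ seen so far. An unbounded gauge slowly discounts old evidence. We need this when constants are unknown, since a large constant at first looks like a small exponent.

Fix $\delta>0$, and set $\eta\coloneqq\delta/(1+\delta)$. We call the scale $t$ \emph{regular} if
\begin{equation}
\label{eq:regular}
w_u\ge(u/t)^\eta w_t\qquad\text{for all }u\ge t.
\end{equation}
At a regular scale, all future corrections are bounded in terms of past ones. The next result limits the number of irregular scales, using only a rate of convergence.

\begin{proposition}
\label{prop:count}
Let $T\ge t_0$, $\alpha>0$, and suppose $w_u\ge\alpha u$ for all $u>T$.
\begin{enumerate}
\item We have
\[\sum_{\substack{t_0\le t\le T\\ t\text{ irregular}}}\log\Bigl(1+\frac1t\Bigr)\le(1+\delta)\Bigl(\log\frac{e_{t_0}}{\alpha t_0}+\log\frac{g_{T+1}}{g_{t_0}}\Bigr).\]
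\item If $t_0\le S\le T$, and $w_t\le\bar\alpha t$ for $S\le t\le T$, then the number of regular scales in $[S,T]$ is at least
\[(\alpha/\bar\alpha)^{1+\delta}\,T-S-\kappa_T,\]
where $\kappa_T=o(T)$ depends only on $g$ and $\delta$.
\end{enumerate}
\end{proposition}

We also need to know that passing to the envelope loses nothing in the rate. Call a gauge \emph{strict} if $\log(g_{t+1}/g_t)\ge t^{-3/2}$ for all $t$; a strict gauge may be bounded.

\begin{proposition}
\label{prop:rate}
Let $g$ be a strict gauge, and $\lambda_t\coloneqq at-\nu\log_2t-c$, where $a>0$ and $\nu,c\in\R$.
\begin{enumerate}
\item There is $t_*$, which can be chosen uniformly over compact sets of $(a,\nu,c)$, with the following property. If $t\ge t_0\ge t_*$, and $e_u\ge\lambda_u$ for $t_0\le u\le t$, then $w_t\ge\lambda_t$.
\item Suppose $g$ is unbounded, and fix $u_0\ge t_0$ and $c_0>0$. There is $t_1$, not depending on the profile, with the following property. If $t\ge t_1$, $e_u\ge c_0$ for $t_0\le u\le t$, and $e_u\ge\lambda_u$ for $u_0\le u\le t$, then $w_t\ge\lambda_t$.
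\end{enumerate}
\end{proposition}

\section{Regular scales and adaptation}
\label{sec:main}

Our first theorem concerns a known bound on the H\"older norm. The band is centred at a Lepskii-type estimator, and uses neither sample splitting nor randomisation. The exceptional sets $E_f$, here and below, are not random.

\begin{theorem}
\label{thm:known}
In the white noise model, fix $M\ge1$ and $\delta>0$. There are a confidence band $C_n$, with radius $R_n$, and sets $E_f$, such that for all $s\in(0,\smax]$ and $f\in C^s(M)$:
\begin{enumerate}
\item $\P_f(f\notin C_n)\le n^{-2}$ for all $n\notin E_f$;
\item $\mu(E_f)\le(1+\delta)\log\bigl(a(\smax)/a(s)\bigr)$; and
\item for all $n\ge n_0(s)$,
\[\P_f\Bigl(R_n>\frac{LM}{a(s)}\,r_n(s)\Bigr)\le n^{-2},\]
where $L$ depends only on $\delta$ and $\tau$.
\end{enumerate}
\end{theorem}

In the language of \citet{hn}, the band is honest over the models $\{f:n\notin E_f\}$. By \citet{bull}, no such models can eventually contain each function. Ours contain each function at a set of sample sizes of logarithmic density one.

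We next remove the bound on the norm. The width below is of the same form as that obtained by \citet{bull} for self-similar functions, including its dependence on $M$, but now holds over the whole of each class.

\begin{theorem}
\label{thm:unknown}
In the white noise model, fix $\delta>0$, and any positive sequence $\omega_n\to\infty$. There are a confidence band $C_n$, with radius $R_n$, and sets $E_f$, such that for all $s\in(0,\smax]$ and $M\ge1$:
\begin{enumerate}
\item $\P_f(f\notin C_n)\le n^{-2}$ for all $f\in C^s(M)$ and $n\notin E_f$;
\item $\sup_{f\in C^s(M)}\mu(E_f\cap[3,N])=o(\omega_N)$, and
\[\liminf_N\inf_{f\in C^s(M)}\ell_N(E_f^c)\ge\Bigl(\frac{a(s)}{a(\smax)}\Bigr)^{1+\delta};\]
\item for all $n\ge n_0(s,M)$,
\[\sup_{f\in C^s(M)}\P_f\Bigl(R_n>\frac{LM^{1/(2s+1)}}{a(s)}\,r_n(s)\Bigr)\le n^{-2},\]
where $L$ depends only on $\delta$ and $\tau$; and
\item if $f\in C^s(M)$ satisfies \eqref{eq:selfsim}, for any $\varepsilon$ and $\rho$, then $\ell_N(E_f)\to0$.
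\end{enumerate}
\end{theorem}

Taking $\omega_n=\log\log n$, or anything slower, gives coverage at almost every sample size. In part (iv), the band does not depend on $\varepsilon$ or $\rho$. The cost of an unknown self-similarity constant, found by \citet{armstrong}, therefore need only be paid on a set of logarithmic density zero.

Part of this behaviour is already present in the simplest band, which multiplies the stochastic error of a Lepskii-type estimator by a constant.

\begin{proposition}
\label{prop:plain}
Let $\hat f_n$ be the estimator of Appendix~\ref{app:construct}, with resolution level $\hat\jmath_n$. For each $\delta>0$ there is $L$ with the following property. For all $s\in(0,\smax]$, $M\ge1$ and $f\in C^s(M)$, the sample sizes at which
\[\P_f\Bigl(\norm{\hat f_n-f}_\infty>L\sqrt{2^{\hat\jmath_n}\log n/n}\Bigr)\le n^{-2}\]
have lower logarithmic density at least $2s/(2s+1)-\delta$.
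\end{proposition}

We now show that the exceptional sets in Theorems~\ref{thm:known} and~\ref{thm:unknown} cannot be made smaller. This remains so if we count only sample sizes at which the error probability is close to one, and ask for adaptation only at each fixed function.

\begin{theorem}
\label{thm:lower}
In the white noise model, fix $0<\gamma<1$, $0<s<\smax$ and $M>0$. Let $C_n$ be any confidence band, possibly randomised, with radius $R_n$, and set $F_f\coloneqq\{n:\P_f(f\notin C_n)>\gamma\}$.
\begin{enumerate}
\item If $R_n=O_p(r_n(\smax))$ under $\P_0$, then
\[\sup_{f\in C^s(M)}\mu(F_f)\ge\log\frac{a(\smax)}{a(s)}.\]
\item Suppose $R_n=O_p(r_n(\sigma))$ under $\P_f$, for all $\sigma\in(s,\smax]$ and $f\in C^\sigma(M)$. Then for any positive $\omega_n\to\infty$, some $f\in C^s(M)$ has
\[\sum_{n\in F_f}\frac{\omega_n}{n\log n}=\infty.\]
\item Suppose $R_n=O_p(r_n(\smax))$ under $\P_f$, for every finite wavelet series $f$. Then some $f\in C^s(M)$ has
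\[\mu(F_f)=\infty,\qquad\liminf_N\ell_N(F_f^c)\le\frac{a(s)}{a(\smax)}.\]
\end{enumerate}
\end{theorem}

Letting $\gamma\to1$ in (i) gives the lower bound in \eqref{eq:budget}. The upper bound follows from Theorem~\ref{thm:known}, on setting $R_n=\infty$ for $n\le n_1$, and letting $\delta\to0$, $n_1\to\infty$. Part (ii) shows that the weights $1/(n\log n)$ are dictated by the problem. Part (iii) applies to any band which adapts to all $M$, and shows that both bounds in Theorem~\ref{thm:unknown}(ii) are optimal.

In particular, suppose we want a band adaptive to all $M$, whose coverage, averaged on the logarithmic scale, is asymptotically at least $1-\gamma$ whenever $s\ge\smin$. This is possible if $a(\smin)/a(\smax)>1-\gamma$, and impossible if $a(\smin)/a(\smax)<1-\gamma$.

Finally, we turn to general models. Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, in an arbitrary family of laws. Let $\theta=\theta(P)$ take values in a separable metric space $(\Theta,d)$, and let $\hat\theta_n$ be any sequence of measurable estimators. By a \emph{rate} we mean a sequence
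\[v_n=Dn^{-a}(\log n)^\nu,\qquad a>0,\ \nu\in\R,\ D>0,\]
and we write $\mathcal P(v)$ for the set of laws with
\[\P\bigl(d(\hat\theta_n,\theta)>v_n\bigr)\le\tfrac1{20}\qquad\text{for all }n\ge2.\]
Any $P$ under which $d(\hat\theta_n,\theta)=O_p(n^{-a})$, for some $a>0$, lies in one of these classes.

\begin{theorem}
\label{thm:general}
Fix $0<\gamma<1$, and any positive sequence $\omega_n\to\infty$. There are a radius $R_n$, computed from the data using only $d$, $\gamma$, $\omega$ and the estimators, and sets $E_P$, such that for every rate $v$:
\begin{enumerate}
\item $\P(d(\hat\theta_n,\theta)>R_n)\le\gamma$ for all $P\in\mathcal P(v)$ and $n\notin E_P$;
\item $\sup_{P\in\mathcal P(v)}\mu(E_P\cap[3,N])=o(\omega_N)$;
\item for a constant $L=L(a,\gamma)$, and all $n\ge n_0(v)$,
\[\sup_{P\in\mathcal P(v)}\P\bigl(R_n>d(\hat\theta_n,\theta)+Lv_n\bigr)\le\gamma;\]
\item if $P\in\mathcal P(v)$ and $d(\hat\theta_n,\theta)=O_p(v_n)$, then $R_n=O_p(v_n)$.
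\end{enumerate}
Suppose instead we consider only rates with $(a,\nu,D)$ in a known compact subset of $(0,a_{\max}]\times\R\times(0,\infty)$. Then for any $\delta'>0$ the same holds, with $R_n$ and $L$ depending also on this set and on $\delta'$, and with (ii) replaced by
\begin{equation}
\label{eq:general-budget}
\sup_{P\in\mathcal P(v)}\mu(E_P)\le\log(a_{\max}/a)+\delta'.
\end{equation}
\end{theorem}

Any adaptive risk bound at such rates thus yields an adaptive confidence set. For example, the density estimator of \citet{bn} attains the $L^2$ rate $n^{-s/(2s+1)}$ over Sobolev balls of every radius, for $s$ in any given compact subset of $(\frac12,\infty)$. We obtain $L^2$ balls adapting over the same range, with no restriction to a window $[s,2s]$. Applied to the sample mean, the theorem gives intervals which are valid at almost every sample size whenever some moment of order $p>1$ is finite, although no useful honest intervals exist \citep{bs}.

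White noise is itself an i.i.d.\ model, being equivalent to $n$ independent observations at unit noise level. Theorem~\ref{thm:lower} therefore shows that neither (ii) nor \eqref{eq:general-budget} can be improved in general. In this sense, no problem of adaptive inference at polynomial rates is harder than that of confidence bands.

\appendix

\section{Results on regular scales}
\label{app:regular}

We start with the form of the rising sun lemma we need. Given a real sequence $z_t$, call $t$ a \emph{record} if $z_u\ge z_t$ for all $u\ge t$.

\begin{lemma}
\label{lem:sun}
If $(z_t)_{t\ge S}$ is bounded below, then for $T\ge S$,
\[\inf_{u>T}z_u-z_S\le\sum_{\substack{S\le t\le T\\ t\text{ a record}}}(z_{t+1}-z_t).\]
\end{lemma}

\begin{proof}
Let $z_t^*\coloneqq\inf_{u\ge t}z_u$. If $t$ is not a record, $z^*_{t+1}=z^*_t$. If it is, then $z_t^*=z_t$, so $z^*_{t+1}-z^*_t\le z_{t+1}-z_t$. Now sum over $t$, and use $z_S^*\le z_S$.
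\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Set $p\coloneqq1+\delta$, and
\[z_t\coloneqq t(w_t/t)^p=(w_tt^{-\eta})^p.\]
The regular scales are exactly the records of $z_t$, or equally of $\log z_t$. Since $w_t/(tg_t)$ is non-increasing, and $w_u\ge\alpha u$ for $u>T$,
\[\frac{z_{t+1}}{z_t}\le\Bigl(1+\frac1t\Bigr)\Bigl(\frac{g_{t+1}}{g_t}\Bigr)^p,\qquad\inf_{u>T}z_u\ge\alpha^p(T+1).\]

(i) Apply Lemma~\ref{lem:sun} to $\log z_t$, with $S=t_0$. As $w_{t_0}=e_{t_0}$, and $g$ is non-decreasing,
\[\log\frac{T+1}{t_0}-p\log\frac{e_{t_0}}{\alpha t_0}\le\sum_{\substack{t_0\le t\le T\\ t\text{ regular}}}\log\Bigl(1+\frac1t\Bigr)+p\log\frac{g_{T+1}}{g_{t_0}}.\]
The first term is $\sum_{t=t_0}^T\log(1+1/t)$, and the claim follows.

(ii) For $S\le t\le T$ we have $z_t\le\bar\alpha^pt$, so
\[z_{t+1}-z_t\le\bar\alpha^p(1+k_t),\qquad k_t\coloneqq(t+1)\bigl((g_{t+1}/g_t)^p-1\bigr).\]
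Here $0\le k_t\to0$, so $\kappa_T\coloneqq\sum_{t\le T}k_t=o(T)$. If there are $Q$ regular scales in $[S,T]$, Lemma~\ref{lem:sun} gives $\alpha^pT-\bar\alpha^pS\le\bar\alpha^p(Q+\kappa_T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Uniformly on compact sets of parameters, $\lambda_t/t\to a$, and the increments of $\log(\lambda_t/t)$ are $O(t^{-2}\log t)$. As $g$ is strict, there is $t_*$ such that $\lambda_t/(tg_t)$ is positive and non-increasing for $t\ge t_*$. Each term of \eqref{eq:envelope} with $u\ge t_*$ and $e_u\ge\lambda_u$ is thus at least $\lambda_t$. This proves (i).

For (ii), the same argument covers the terms with $u\ge u_1\coloneqq\max(u_0,t_*)$. The others are at least $c_0tg_t/(u_1g_{u_1})$, which exceeds $\lambda_t$ for large $t$, since $g_t\to\infty$.
\end{proof}

Our radii will be multiples of
\[\Phi_t(w)\coloneqq\sum_{u\ge t}2^{-w(u/t)^\eta},\qquad w>0,\]
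which is finite, and decreasing in $w$. We collect three further facts.

\begin{lemma}
\label{lem:facts}\
\begin{enumerate}
\item If $\eta w\ge3$, then $\Phi_t(w)\le2^{-w}\bigl(1+3t/(\eta w)\bigr)$.
\item If $n_t\ge2$ are increasing integers, with $(\log n_t)/t$ non-increasing, then $\mu((n_t,n_{t+1}])\le\log(1+1/t)$.
\item For any positive $\omega_n\to\infty$, there is an unbounded strict gauge with $\log g_n=o(\omega_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\coloneqq\eta w\log2\ge2$. Since $(u/t)^\eta\ge1+\eta\log(u/t)$,
\[2^w\Phi_t(w)\le\sum_{u\ge t}(u/t)^{-x}\le1+\frac t{x-1}\le1+\frac{3t}{\eta w}.\]

(ii) Comparison with an integral bounds the measure by $\log(\log n_{t+1}/\log n_t)$.

(iii) Let $h_t\coloneqq\inf_{n\ge t}\omega_n^{1/2}$, $G_1\coloneqq0$, and
\[G_{t+1}\coloneqq\min\Bigl(G_t+\frac1{t\log(t+1)},\,h_{t+1}\Bigr).\]
Then $G_t\le h_t$, and the increments of $G$ are non-negative and $o(1/t)$. Also $G_t\to\infty$, since either $G_t=h_t$ infinitely often, or the increments are eventually those of a divergent series. Take $\log g_t\coloneqq G_t+\sum_{u<t}u^{-3/2}$.
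\end{proof}

\section{Constructing adaptive confidence sets}
\label{app:construct}

Both constructions follow one pattern. We divide the sample sizes into blocks $I_t\coloneqq(n_t,n_{t+1}]$, $t\ge t_0$, and set $R_n\coloneqq\infty$ for $n\le n_{t_0}$. The truth determines a profile $e_t$, with envelope $w_t$. The exceptional set, $E_f$ or $E_P$, is the union of the blocks $I_t$ for which $t$ is irregular. When $n\in I_t$, we compute estimates $\hat e_u$ for $t_0\le u\le t$, and obtain $\hat w_t$ from them by \eqref{eq:envelope}. In both cases, the $n_t$ satisfy the condition of Lemma~\ref{lem:facts}(ii).

In the white noise model, set
\[n_t\coloneqq16t2^t,\qquad A\coloneqq a(\smax),\qquad t_0\coloneqq\lceil(2\smax+1)j_0\rceil\ge2,\]
and $\hat b_j\coloneqq\max_k\abs{\int\psi_{j,k}\,dY}$. We use resolution levels of the kind considered by \citet{bull}, one for each scale $u$:
\begin{align*}
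J_u&\coloneqq\max\bigl(\{j_0\}\cup\{j_0<j\le u:b_j>3\cdot2^{-u/2}\}\bigr),& x_u&\coloneqq(u-J_u)/2,\\
\hat J_u&\coloneqq\max\bigl(\{j_0\}\cup\{j_0<j\le u:\hat b_j>2\cdot2^{-u/2}\}\bigr),&\hat x_u&\coloneqq(u-\hat J_u)/2.
\end{align*}
For a constant $B\ge1$, the profile and its estimate are
\[e_u\coloneqq\min(Au,\,B+x_u),\qquad\hat e_u\coloneqq\min(Au,\,B+\hat x_u).\]
When $n\in I_t$, we set $\hat\jmath_n\coloneqq\hat J_t$, and
\[\hat f_n\coloneqq\sum_{j=j_0}^{\hat\jmath_n}\sum_k\Bigl(\int\psi_{j,k}\,dY\Bigr)\psi_{j,k},\qquad
R_n\coloneqq\begin{cases}17\tau2^B\,\Phi_t(\hat w_t),&\hat w_t>B,\\ \infty,&\text{otherwise}.\end{cases}\]
For Theorem~\ref{thm:known}, we take $g\equiv1$ and $B\coloneqq1+\log_2M$. For Theorem~\ref{thm:unknown}, we take $g$ from Lemma~\ref{lem:facts}(iii), and $B\coloneqq1$.

In the general model, let $t_0\ge2$, $A\ge1/t_0$, and
\[K\coloneqq\lceil50\log(4/\gamma)\rceil,\qquad n_t\coloneqq K2^{t+1}.\]
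Let $Z_1,Z_2,\dots$ be independent, with $Z_u$ distributed as $\hat\theta_{2^u}$, and set
\[q_u\coloneqq\min\{r\ge0:\P(d(Z_u,Z_{u-1})\le r)\ge0.7\}.\]
Given $n\in I_t$ and $t_0\le u\le t$, divide the first $n_t$ observations into $K2^{t-u}$ groups of size $2^{u+1}$. Within each group, compute $\hat\theta_{2^u}$ and $\hat\theta_{2^{u-1}}$ on disjoint subsamples, and record the distance between them. Let $\hat q_u$ be the least $r$ such that a proportion at least $0.8$ of these distances are at most $r$. The profile is
\[e_u\coloneqq\max(1,\,-\log_2q_u),\]
except that $e_{t_0}$ is the minimum of this value and $At_0$. We define $\hat e_u$ in the same way from $\hat q_u$.

At scale $u=t$ we have $K$ independent copies of $\hat\theta_{2^t}$. For each, find the least radius of a closed ball about it containing more than half the copies. Let $\tilde\theta_n$ be the first copy minimising this radius; this is the metric median of \citet{ny} and \citet{hs}. Finally, set
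\[R_n\coloneqq\begin{cases}d(\hat\theta_n,\tilde\theta_n)+4\Phi_t(\hat w_t),&\hat w_t>1,\\ \infty,&\text{otherwise}.\end{cases}\]
For the first part of Theorem~\ref{thm:general}, we take $t_0=2$, $A=\delta=1$, and $g$ from Lemma~\ref{lem:facts}(iii). The choices for the second part are made in its proof.

\section{Constructive results}
\label{app:positive}

We first show that the white noise band is valid at regular scales.

\begin{lemma}
\label{lem:white}
Let $s\in(0,\smax]$, $M\ge1$ and $f\in C^s(M)$. Write $a\coloneqq a(s)$ and $m\coloneqq(\log_2M)/(2s+1)$. Then $x_u\ge au-m$ for all $u\ge t_0$. For $t\ge t_0$ and $n\in I_t$, there is an event $\Omega_n$, of probability at least $1-n^{-2}$, on which:
\begin{enumerate}
\item $au-m\le\hat x_u\le x_u$ for $t_0\le u\le t$;
\item if $x_u>0$ for all $u>t$, then
\[\norm{\hat f_n-f}_\infty\le17\tau\Bigl(2^{-\hat x_t}+\sum_{u>t}2^{-x_u}\Bigr);\]
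\item if $t$ is regular, then $f\in C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j=j_0$, then $(u-j)/2\ge Au\ge au-m$, by the choice of $t_0$. If $j>j_0$ and $b_j>2^{-u/2}$, then $(2s+1)j<u+2\log_2M$, and again
\begin{equation}
\label{eq:level}
(u-j)/2\ge au-m.
\end{equation}
Taking $j=J_u$ gives the first claim.

Let $\Omega_n$ be the event that all empirical coefficients at levels $j\le t$ are within $2^{-t/2}$ of their means. There are at most $2^{t+1}$ of them, each Gaussian with variance $1/n$, so
\[\P_f(\Omega_n^c)\le2^{t+1}e^{-8t}\le n_{t+1}^{-2}\le n^{-2},\]
where we have used $t\ge2$.

(i) On $\Omega_n$, $\abs{\hat b_j-b_j}\le2^{-u/2}$ for $j\le u\le t$. Hence $\hat J_u\ge J_u$, and either $\hat J_u=j_0$ or $b_{\hat J_u}>2^{-u/2}$. Thus \eqref{eq:level} applies to $j=\hat J_u$.

(ii) The sequence $J_u$ is non-decreasing, and any $j$ with $b_j>0$ satisfies $j\le J_u$ for large $u$. Each non-zero level above $J_t$ therefore lies in $(J_u,J_{u+1}]$ for some $u\ge t$. As $x_{u+1}>0$, we have $J_{u+1}\le u$, so $b_j\le3\cdot2^{-u/2}$ for all $j$ in this interval. Using $\sum_{j\le J}2^{j/2}\le4\cdot2^{J/2}$, we obtain
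\[\sum_{j>J_t}2^{j/2}b_j\le12\sum_{u\ge t}2^{(J_{u+1}-u)/2}\le17\sum_{u>t}2^{-x_u}.\]
On $\Omega_n$, by \eqref{eq:tau} and $\hat J_t\ge J_t$,
\[\norm{\hat f_n-f}_\infty\le4\tau2^{(\hat J_t-t)/2}+\tau\sum_{j>J_t}2^{j/2}b_j,\]
and the claim follows.

(iii) We may assume $\hat w_t>B$. By (i), $\hat w_t\le w_t$, so for $u\ge t$,
\[B+x_u\ge e_u\ge w_u\ge(u/t)^\eta\hat w_t>B.\]
In particular (ii) applies. Since also $B+\hat x_t\ge\hat w_t$, the bound in (ii) is at most $17\tau2^B\Phi_t(\hat w_t)=R_n$.
\end{proof}

We keep the notation $a$, $m$ in the next three proofs. For $n\in I_t$, we have
\begin{equation}
\label{eq:convert}
2^{-t}\le32(t+1)/n\le49\log n/n,\qquad\text{so}\qquad2^{-at}\le7r_n(s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Part (i) is Lemma~\ref{lem:white}(iii). Since $B\ge m$, we have $e_u\ge au$, and thus $w_u\ge au$, for all $u$. Also $e_{t_0}\le At_0$. Part (ii) now follows from Proposition~\ref{prop:count}(i) and Lemma~\ref{lem:facts}(ii), letting $T\to\infty$.

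Likewise, $\hat w_t\ge at$ on $\Omega_n$. Once $at>\max(B,3/\eta)$, Lemma~\ref{lem:facts}(i) gives
\[R_n\le34\tau M2^{-at}\bigl(1+3/(\eta a)\bigr)\]
on this event, and (iii) follows from \eqref{eq:convert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Part (i) is again Lemma~\ref{lem:white}(iii). The values $e_u$, and on $\Omega_n$ the values $\hat e_u$, are bounded below both by $\min(At_0,1)$ and by $au-m$. By Proposition~\ref{prop:rate}(ii), for $t\ge t_1(s,M)$ and $n\in I_t$,
\begin{equation}
\label{eq:wlower}
w_t\ge at-m,\qquad\text{and on }\Omega_n,\quad\hat w_t\ge at-m.
\end{equation}

(ii) Let $N\in I_T$, with $T$ large, and apply Proposition~\ref{prop:count} with $\alpha\coloneqq a-m/T\ge a/2$. Since $T+1\le N$, its first part gives
\[\mu(E_f\cap[3,N])\le(1+\delta)\bigl(\log(2A/a)+\log g_N\bigr)=o(\omega_N).\]
As $w_t\le At$, its second part gives at least $((a/A)^{1+\delta}-o(1))T$ regular scales below $T$, uniformly in $f$. Since $\sum_{n\in I_t}1/n\to\log2$, and $\log N\sim T\log2$, the bound on $\ell_N(E_f^c)$ follows.

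(iii) By \eqref{eq:wlower} and Lemma~\ref{lem:facts}(i), for large $t$, on $\Omega_n$,
\[R_n\le34\tau2^{m-at}\bigl(1+6/(\eta a)\bigr).\]
Now use \eqref{eq:convert}, and $2^m=M^{1/(2s+1)}$.

(iv) Given large $t$, let $j\coloneqq\lfloor t/(\rho(2s+2))\rfloor$, and choose $l\in[j,\rho j]$ with $b_l\ge\varepsilon M2^{-l(s+1/2)}$. Set
\[u\coloneqq\bigl\lceil(2s+1)l+2\log_2(4/(\varepsilon M))\bigr\rceil.\]
Then $t_0\le l\le u\le t$ and $b_l>3\cdot2^{-u/2}$. Hence $J_u\ge l$, and $e_u\le1+(u-l)/2=au+O(1)$. As $t/u$ is bounded, $g_t/g_u\to1$, so $\limsup_tw_t/t\le a$. We may therefore apply Proposition~\ref{prop:count}(ii) with any $\bar\alpha>a$, and a suitable fixed $S$. The regular scales thus have density one, and $\ell_N(E_f)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plain}]
We may assume $\delta<2a$. The sequence $z_t\coloneqq x_t-\delta t/2$ has increments at most $\frac12$, and $z_t\ge(a-\delta/2)t-m$. By Lemma~\ref{lem:sun}, its records have lower density at least $2a-\delta$. The union of the corresponding blocks has at least this lower logarithmic density. If $t$ is a large record, then $x_u\ge x_t+\delta(u-t)/2>0$ for $u\ge t$. By Lemma~\ref{lem:white}, for $n\in I_t$, on $\Omega_n$,
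\[\norm{\hat f_n-f}_\infty\le\frac{17\tau}{1-2^{-\delta/2}}\,2^{(\hat\jmath_n-t)/2},\]
and the result follows from \eqref{eq:convert}.
\end{proof}

We now consider the general model. The number of groups doubles at each earlier scale, so we can control all scales at once without a logarithmic penalty.

\begin{lemma}
\label{lem:iid}
Let $P\in\mathcal P(v)$, and $\bar q_u\coloneqq v_{2^u}+v_{2^{u-1}}$. Then $q_u\le\bar q_u$ for all $u\ge t_0$. For $t\ge t_0$ and $n\in I_t$, there is an event $\Omega_n$, of probability at least $1-\gamma$, on which:
\begin{enumerate}
\item $q_u\le\hat q_u\le\bar q_u$ for $t_0\le u\le t$;
\item $d(\tilde\theta_n,\theta)\le\min\bigl(5\bar q_t,\ 4\sum_{u\ge t}q_u\bigr)$; and
\item if $t$ is regular, $d(\hat\theta_n,\theta)\le R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta_u\coloneqq d(Z_u,Z_{u-1})$. By the triangle inequality, $\P(\Delta_u\le\bar q_u)\ge0.9$, so $q_u\le\bar q_u$. By definition, $\P(\Delta_u<q_u)\le0.7$. With $\xi\coloneqq e^{-K/50}\le\gamma/4$, Hoeffding's inequality gives
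\begin{equation}
\label{eq:hoeffding}
\P(\hat q_u<q_u)\le\xi^{2^{t-u}},\qquad\P(\hat q_u>\bar q_u)\le\xi^{2^{t-u}}.
\end{equation}
By Fubini's theorem, there are points $y_u\in\Theta$ with $\P(d(Z_u,y_u)\le q_u)\ge0.7$. By Hoeffding's inequality again, with probability at least $1-\xi^4$, more than half of the $K$ copies of $\hat\theta_{2^t}$ are within $q_t$ of $y_t$. Let $\Omega_n$ be the event that this happens, and (i) holds. Then
\[\P(\Omega_n^c)\le2\xi/(1-\xi)+\xi^4\le4\xi\le\gamma.\]

(ii) On $\Omega_n$, any copy within $q_t$ of $y_t$ has a majority of the copies within $2q_t$ of it. The same is therefore true of $\tilde\theta_n$. As two majorities intersect, $d(\tilde\theta_n,y_t)\le3q_t$.

The events $\{d(Z_u,y_u)\le q_u\}$ and $\{d(Z_u,\theta)\le v_{2^u}\}$ intersect, so $d(y_u,\theta)\le2\bar q_u$. This gives the first bound, and shows that $y_u\to\theta$. Next, the three events
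\[\{d(Z_u,y_u)\le q_u\},\quad\{\Delta_{u+1}\le q_{u+1}\},\quad\{d(Z_{u+1},y_{u+1})\le q_{u+1}\}\]
each have probability at least $0.7$, and so also intersect. Hence $d(y_u,y_{u+1})\le q_u+2q_{u+1}$. Summing, $d(y_t,\theta)\le q_t+3\sum_{u>t}q_u$, which gives the second bound.

(iii) We may assume $\hat w_t>1$. By (i), $\hat w_t\le w_t$, so $e_u\ge(u/t)^\eta\hat w_t>1$ for $u\ge t$. Whenever $e_u>1$, we have $q_u\le2^{-e_u}$. Thus $\sum_{u\ge t}q_u\le\Phi_t(\hat w_t)$, and the claim follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (i) is Lemma~\ref{lem:iid}(iii). Define $\lambda_u$ by $2^{-\lambda_u}=2^{a+2}v_{2^u}$; this sequence has the form required in Proposition~\ref{prop:rate}. Since $v_{2^{u-1}}/v_{2^u}\to2^a$, there is $u_0>t_0$ with $\bar q_u\le2^{-\lambda_u}$ for $u\ge u_0$. The values $e_u$, and on $\Omega_n$ the values $\hat e_u$, are then at least $1$, and at least $\lambda_u$ for $u\ge u_0$. By Proposition~\ref{prop:rate}(ii), for $t\ge t_1(v)$ and $n\in I_t$,
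\begin{equation}
\label{eq:wgeneral}
w_t\ge\lambda_t\ge at/2,\qquad\text{and on }\Omega_n,\quad\hat w_t\ge\lambda_t.
\end{equation}

(ii) By Proposition~\ref{prop:count}(i) and Lemma~\ref{lem:facts}(ii), for large $N$,
\[\mu(E_P\cap[3,N])\le2\bigl(\log(2/a)+\log g_N\bigr)=o(\omega_N).\]

(iii) By Lemmas~\ref{lem:iid}(ii) and~\ref{lem:facts}(i), for large $t$, on $\Omega_n$,
\[R_n\le d(\hat\theta_n,\theta)+\bigl(9+24/(\eta a)\bigr)2^{-\lambda_t}.\]
As $2^t\le n\le4K2^t$, we have $2^{-\lambda_t}\le2^{a+3}(4K)^av_n$ for large $n$.

(iv) Fix $\gamma'>0$. By \eqref{eq:hoeffding}, there is $k$, not depending on $n$, such that with probability at least $1-\gamma'$, $\hat e_u\ge\lambda_u$ for all $u_0\le u<t-k$. The scales $t-k\le u\le t$ involve a bounded number of estimates, including $\tilde\theta_n$, each with error $O_p(2^{-\lambda_t})$. There is thus $H>0$ such that, for large $t$, with probability at least $1-\gamma'$, $\hat e_u\ge\lambda_u-H$ at all these scales.

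On both events, Proposition~\ref{prop:rate} applies to the profile $\hat e_u+H1(u\ge t-k)$. Its envelope at $t$ exceeds $\hat w_t$ by at most $Htg_t/((t-k)g_{t-k})$, which is less than $2H$ for large $t$. Hence $\hat w_t\ge\lambda_t-2H$, and $\Phi_t(\hat w_t)=O(v_n)$. As $\gamma'$ is arbitrary, and $d(\hat\theta_n,\tilde\theta_n)=O_p(v_n)$, we conclude $R_n=O_p(v_n)$.

For the last statement, take $A>a_{\max}$, and the bounded strict gauge $\log g_t\coloneqq\sum_{u<t}u^{-3/2}$. Choose $t_0\ge\max(t_*,2,1/A)$ so large that, for every rate in the compact set, $\lambda_{t_0}\le At_0$, and $\bar q_u\le2^{-\lambda_u}$ for all $u\ge t_0$. Then $e_u\ge\lambda_u$ for all $u\ge t_0$, and likewise for $\hat e_u$ on $\Omega_n$. Using Proposition~\ref{prop:rate}(i) in place of (ii), with $u_0=t_0$, we obtain \eqref{eq:wgeneral}, and parts (i), (iii) and (iv), as before.

Finally, apply Proposition~\ref{prop:count}(i) with $\alpha\coloneqq\inf_{u>T}\lambda_u/u$, and let $T\to\infty$. We find
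\[\mu(E_P)\le(1+\delta)\Bigl(\log\frac Aa+\sum_{u\ge t_0}u^{-3/2}\Bigr).\]
Since $a$ is bounded away from zero, this gives \eqref{eq:general-budget}, for $\delta$ and $A-a_{\max}$ small, and $t_0$ large.
\end{proof}

\section{Negative results}
\label{app:negative}

As in \citet{low}, we perturb a smooth function by bumps too small to detect. Here one perturbation must defeat the band over a long interval of sample sizes. We achieve this by using more candidate perturbations than there are sample sizes in the interval. Throughout, $\gamma$, $M$, $C_n$ and $F_f$ are as in Theorem~\ref{thm:lower}, and we use the standard bound
\begin{equation}
\label{eq:tv}
\abs{\P_{f+h}(G)-\P_f(G)}\le\sqrt n\,\norm h_2\qquad\text{for all events }G.
\end{equation}

\begin{lemma}
\label{lem:hide}
Let $0<s'<\sigma$, and $a(s')/a(\sigma)<c<1$. Suppose $f$ is continuous, and $R_n=O_p(r_n(\sigma))$ under $\P_f$. Then for all large $j$ there is $h\in C^{s'}(M)$, with non-zero coefficients only at level $j$, such that
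\[\N\cap[N^c,N]\subseteq F_{f+h},\qquad N\coloneqq\lfloor2^{j(2s'+1)}/j\rfloor.\]
\end{lemma}

\begin{proof}
Fix an integer $q>2s'+1$, and set $\zeta\coloneqq(1-\gamma)/4$. At level $j$, take a positive fraction of the wavelets, with disjoint supports, as in Section~\ref{sec:regular}. For each set $U$ of $q$ of their indices, let
\[h_U\coloneqq M2^{-j(s'+1/2)}\sum_{k\in U}\psi_{j,k}.\]
The number $Q$ of such sets is of order $2^{jq}$, so $N/Q\to0$. Distinct $h_U$ are at distance $d_j\coloneqq M\norm\psi_\infty2^{-js'}$ in the supremum norm.

Since $(2s'+1)\,c\,a(\sigma)>s'$, we have $\sup_{n\ge N^c}r_n(\sigma)=o(d_j)$. For large $j$, it follows that $\P_f(2R_n\ge d_j)\le\zeta$ for all $n\ge N^c$. When $2R_n<d_j$, the band contains at most one of the functions $f+h_U$, so
\[\sum_U\sum_{n\le N}\P_f(f+h_U\in C_n,\ 2R_n<d_j)\le N.\]
Choose $U$ for which the inner sum is at most $N/Q\le\zeta$, and let $h\coloneqq h_U$. For $n\le N$, we have $n\norm h_2^2\le qM^2/j\le\zeta^2$, once $j$ is large. By \eqref{eq:tv},
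\[\P_{f+h}(f+h\in C_n)\le3\zeta<1-\gamma\qquad\text{for }N^c\le n\le N.\qedhere\]
\end{proof}

To place infinitely many such intervals in one set $F_f$, we iterate the perturbation, in the manner of \citet{bull} and \citet{bn}. The next lemma ensures that later steps do not undo earlier ones.

\begin{lemma}
\label{lem:open}
For each $n$, the set $\{f:n\in F_f\}$ is open in $C([0,1])$.
\end{lemma}

\begin{proof}
Let $f_i\to f$ uniformly. As $C_n$ is closed, $\limsup_i1(f_i\in C_n)\le1(f\in C_n)$. By \eqref{eq:tv} and Fatou's lemma,
\[\limsup_i\P_{f_i}(f_i\in C_n)=\limsup_i\P_f(f_i\in C_n)\le\P_f(f\in C_n).\]
The coverage probability is thus upper semicontinuous in $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For fixed $c\in(0,1)$, we have $\mu([N^c,N])\to\log(1/c)$ as $N\to\infty$. Part (i) thus follows from Lemma~\ref{lem:hide}, with $f=0$, $s'=s$ and $\sigma=\smax$, letting first $j\to\infty$, and then $c\to a(s)/a(\smax)$.

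For (ii) and (iii), we choose sequences $\sigma_i>s_i\ge s$ and $c_i\in(a(s_i)/a(\sigma_i),1)$, $i\ge1$, as follows. In (ii), take $\smax=s_0>s_1>\dots>s$, $\sigma_i\coloneqq s_{i-1}$, and any such $c_i$. In (iii), take $\sigma_i\coloneqq\smax$, $s_i\coloneqq s$, and $c_i$ decreasing to $a(s)/a(\smax)$.

Starting from $f_0\coloneqq0$, we construct finite wavelet series $f_i\in C^{s_i}(M)$, sets $V_i=\N\cap[N_i^{c_i},N_i]$, and numbers $\xi_i>0$, such that
\begin{equation}
\label{eq:stable}
V_i\subseteq F_f\qquad\text{whenever}\qquad\norm{f-f_i}_\infty\le\xi_i.
\end{equation}
Given $f_{i-1}$, in either case we have $R_n=O_p(r_n(\sigma_i))$ under $\P_{f_{i-1}}$. Apply Lemma~\ref{lem:hide} with parameters $s_i$, $\sigma_i$ and $c_i$, to obtain $h_i$ and $N_i$. We take the level $j$ above all those in $f_{i-1}$, and so large that:
\begin{enumerate}
\item[(a)] $V_i$ lies to the right of all earlier sets $V_l$;
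\item[(b)] $\norm{h_i}_\infty\le2^{l-i}\xi_l$ for $1\le l<i$; and
\item[(c)] $\mu(V_i)\ge\frac12\log(1/c_i)$, and in case (ii), $\sum_{n\in V_i}\omega_n/(n\log n)\ge1$.
\end{enumerate}
Then $f_i\coloneqq f_{i-1}+h_i$ lies in $C^{s_i}(M)$. As $V_i$ is finite, Lemma~\ref{lem:open} provides $\xi_i$ satisfying \eqref{eq:stable}.

The limit $f\coloneqq\sum_ih_i$ lies in $C^s(M)$, and by (b), $\norm{f-f_i}_\infty\le\xi_i$ for every $i\ge1$. Hence $F_f$ contains all the disjoint sets $V_i$. In case (ii), the result follows from (c). In case (iii), (c) gives $\mu(F_f)=\infty$, while
\[\ell_{N_i}(F_f^c)\le\frac1{\log N_i}\sum_{3\le n<N_i^{c_i}}\frac1n\le c_i\to\frac{a(s)}{a(\smax)}.\qedhere\]
\end{proof}

\end{document}
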